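\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Global Two-Phase Flow with Coriolis Effects]{Global Two-Phase Flow in Rapidly Rotating Hele-Shaw Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-phase Hele-Shaw (Muskat) problem with Coriolis effects is studied for periodic graphs, with a constant driving force and without surface tension. Every smooth initial graph, however large and steep, is shown to give rise to a global smooth solution once the Coriolis force or the viscosity contrast is large enough. For all values of the parameters, stable interfaces of slope less than one obey maximum principles for the slope and for a weighted curvature, and can break down only by losing the Rayleigh--Taylor condition.
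\end{abstract}

\maketitle

\section{Introduction}

Two viscous fluids in a narrow gap, or in a porous medium, move according to Darcy's law \cite{ST}. If the cell rotates, the Coriolis force deflects the flow, and the law takes the form
$$
\nabla P=-\alpha\,\vec v+\beta\,\vec e_3\times\vec v
$$
with constants $\alpha>0$ and $\beta$ that differ from one fluid to the other \cite{Sch,WC,AGM}. Escher, Guidotti, and Walker \cite{EGW} solved the resulting free boundary problem near a circular interface, with surface tension, and determined the stability of the circle. Their eigenvalues show that the Coriolis terms slow down small disturbances and make them drift. What these terms do to a large disturbance cannot be read off from the linearization.

Without rotation, large disturbances can be fatal even when the heavy fluid lies below the light one. For graphs and zero surface tension, this is the classical Muskat problem, which is locally well-posed under the Rayleigh--Taylor condition \cite{EMW,Mat}. For equal viscosities, there are smooth graphs that turn over in finite time \cite{CCFGL}, and solutions that go on to lose their smoothness \cite{CCFG}. Global solutions are known if the slope is less than one \cite{CG,CCGS,Cam} or a critical norm is small \cite{CL}. For two different positive viscosities, the known global results require data that are small \cite{SCH,Ng} or of medium size in the Wiener algebra \cite{GGPS}, and the lack of a maximum principle for the slope is pointed out in both \cite{GGPS} and \cite{Ng}. Arbitrary Lipschitz graphs have been treated when one of the fluids is absent \cite{DGN}.

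In this paper we show that the Coriolis force prevents breakdown. We keep the Darcy law of \cite{EGW}, but work far from the axis of rotation, where the driving force may be taken constant, and we neglect surface tension. Our main result, Theorem~\ref{T2}, states that for \emph{every} smooth periodic graph the solution is global and flattens exponentially, provided that the rotation is fast enough. This holds for any ratio of the viscosities and applies, in particular, to the graphs that turn over in \cite{CCFGL}. The same conclusion holds without rotation if the viscosity contrast is large enough. The result is analogous to the regularization of the Navier--Stokes equations by fast rotation \cite{BMN}, though the mechanism is different. Along the way we obtain maximum principles for the slope and the curvature that hold for all viscosities and all Coriolis terms, see Theorem~\ref{T1}.

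The proofs rest on two observations. First, the interface moves as if it were attracted by a charge spread along it, and the density of this charge is the Rayleigh--Taylor function. The maximum principles use nothing but the sign of this density. Second, when the Coriolis force dominates, the interface drifts sideways without changing its shape and, on a slower time scale, follows a quasi-stationary two-phase Stefan problem. We prove that this limiting flow keeps every smooth graph smooth. The difficulty is that both pressure gradients might degenerate at one point. We overcome it with a barrier that grows at the local, possibly degenerate, speed of the flow.

Several ideas are borrowed. Recombining pressure and stream function to simplify an antisymmetric term is familiar from the Hall effect in composites \cite{Mil}. Evaluating the Muskat equation at a maximum of the second derivative is the method of \cite{CGSV}, where uniform continuity of the slope is shown to imply regularity for equal viscosities. Weighting the curvature by a function of the slope goes back to \cite{EH}. Our treatment of the limiting flow adapts Caffarelli's improvement of monotonicity \cite{Caf}, Moser's logarithmic estimate \cite{Mos}, and the Baiocchi transform \cite{EJ}. Earlier results on flows of that type provide viscosity solutions \cite{CGS}, or regularity under a nondegeneracy, smallness, or Dini assumption \cite{ACS,CJK,AS}.

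\section{Governing Equations and Main Results}

We state the physical problem, reduce it to an equation for the interface, and formulate the results. Points of the plane are written as $z=x+iy$. All functions are $2\pi$-periodic in $x$, we set $\sph:=\R/2\pi\Z$, and $\langle\cdot\rangle$ is the mean over $\sph$.

\subsection{Governing Equations}

The fluids occupy $\Om_\pm(t):=\{\pm(y-f(t,x))>0\}$ and are separated by the curve $\Gamma(t)$ parametrized by $z(x):=x+if(t,x)$. Primes denote derivatives in $x$. A constant force $g_0>0$ per unit mass acts in the negative $y$-direction, and the densities satisfy $\gamma:=g_0(\varrho_--\varrho_+)>0$. With $P_\pm:=p_\pm+g_0\varrho_\pm y$, the velocities and pressures obey
\begin{align}
\nabla P_\pm=-\alpha_\pm\vec v_\pm+\beta_\pm\,\vec e_3\times\vec v_\pm\,,\quad \operatorname{div}\vec v_\pm&=0&&\text{in }\Om_\pm(t)\,,\label{D1}\\
p_+=p_-\,,\quad \partial_tf&=\vec v_\pm\cdot(-f',1)&&\text{on }\Gamma(t)\,,\label{D2}\\
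\vec v_\pm&\to0&&\text{as }y\to\pm\infty\,,\label{D3}
\end{align}
where $\alpha_\pm>0$ and $\beta_\pm\in\R$. We introduce the Atwood number, the Coriolis number, and a combination of the two:
\begin{equation}\label{par}
A:=\frac{\alpha_--\alpha_+}{\alpha_-+\alpha_+}\,,\qquad
\lambda:=\frac{\beta_+-\beta_-}{\alpha_++\alpha_-}\,,\qquad
\ve:=\frac{1-A^2}{\sqrt{1+\lambda^2}}\,.
\end{equation}
Averaging the Ekman flow across the gap gives $\beta_\pm=2\omega\varrho_\pm+O(\omega^{1/2})$ and $\alpha_\pm=O(\omega^{1/2})$ for large angular velocity $\omega$. Thus $\ve\to0$ as $\omega\to\infty$ for any two fluids of different densities. Also, $\ve\to0$ as $\alpha_+/\alpha_-$ tends to $0$ or $\infty$, whatever $\beta_\pm$ may be.

\subsection{The System in Terms of the Rayleigh--Taylor Function}

By \eqref{D1}, the complex conjugates $w_\pm$ of the velocities are holomorphic. With $\Theta_\pm:=\alpha_\pm+i\beta_\pm$, conditions \eqref{D2} become, up to a constant in the pressure,
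\begin{equation}\label{D4}
\re\big((\Theta_+w_+-\Theta_-w_-)z'\big)=\gamma f'\,,\qquad \partial_tf=-\im(w_\pm z')\,.
\end{equation}
Put
$$
G_\pm:=\gamma^{-1}\alpha_\pm(1\pm i\lambda)w_\pm\pm\frac i2\,.
$$
We have $\alpha_\pm(1\pm i\lambda)=\Theta_\pm-i\bar\beta$ with the same real number $\bar\beta:=\beta_+-\lambda\alpha_+$ for both signs. Hence \eqref{D4} gives
\begin{equation}\label{jump}
(G_+-G_-)z'=ia
\end{equation}
with a \emph{real} function $a$. We call $a$ the \emph{Rayleigh--Taylor function}, since
$$
\gamma a=(\nabla p_+-\nabla p_-)\cdot(-f',1)-\bar\beta\,(\vec v_+-\vec v_-)\cdot(1,f')\,.
$$
For $\beta_\pm=0$, positivity of $a$ is the usual Rayleigh--Taylor condition.

Since $G_\pm\to\pm i/2$ as $y\to\pm\infty$, it follows from \eqref{jump} that $\langle a\rangle=1$ and
\begin{equation}\label{cauchy}
G_\pm(\zeta)=\frac1{4\pi}\int_\sph a(s)\cot\frac{z(s)-\zeta}2\,\rd s\,,\qquad 2G_\pm z'=\sC a\pm ia\quad\text{on }\Gamma\,.
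\end{equation}
Here $\sC=\sH+i\sK$, with real operators $\sH$ and $\sK$ depending on $f$, is given by
$$
\sC\phi(x):=-\frac1\pi\,\mathrm{p.v.}\!\int_\sph\phi(s)\,\partial_x\log\sin\frac{z(x)-z(s)}2\,\rd s\,.
$$
Solving for $w_\pm$, we find that the second part of \eqref{D4} reads
$$
2\gamma^{-1}\alpha_\pm(1+\lambda^2)\,\partial_tf=-\sK a+\lambda f'\mp(a-1-\lambda\sH a)\,.
$$
We add and subtract these two equations. Then we take $\gamma t/((\alpha_++\alpha_-)(1+\lambda^2))$ as the new time $t$, replace $x$ by $x+\lambda t$, and write $\lambda=\tan\psi$. The result is
\begin{align}
\partial_tf&=F(f,a):=-\sK a\,,\label{E1}\\
\sT a&:=\cos\psi\,(a+A\sK a)-\sin\psi\,\sH a=\cos\psi+A\sin\psi\,f'\,,\qquad\langle a\rangle=1\,.\label{E2}
\end{align}
All steps are reversible, so this system is equivalent to \eqref{D1}--\eqref{D3}. It makes sense for all parameters in the closed square
$$
\mu=(A,\psi)\in\Sigma:=[-1,1]\times[-\pi/2,\pi/2]\,.
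$$
Physical parameters fill the interior of $\Sigma$, and $\ve=\ve(\mu)=(1-A^2)\cos\psi$ vanishes exactly on $\partial\Sigma$.

\subsection{Main Theorems}

We shall see that \eqref{E2} has a unique solution $a=a_\mu(f)$. By a \emph{solution} on $[0,T)$ we mean a function $f\in C^1([0,T),C^\infty(\sph))$ that satisfies \eqref{E1} with $a=a_\mu(f(t))>0$. The first theorem holds for all parameters and is proved in Section~\ref{S3}.

\begin{thm}\label{T1}
Let $\mu\in\Sigma$ and $f_0\in C^\infty(\sph)$ with $a_\mu(f_0)>0$. There is a unique maximal solution $f$ on an interval $[0,T^*)$ with $f(0)=f_0$. Suppose in addition that
\begin{equation}\label{cone}
(\max f_0')(-\min f_0')<1\,.
\end{equation}
Choose $\ell>0$ with $-1/\ell<f_0'<\ell$ and set $Q(\xi):=(\ell-\xi)(1/\ell+\xi)$. Then
$$
\max_\sph f'(t)\,,\qquad-\min_\sph f'(t)\,,\qquad\max_\sph\frac{|f''(t)|}{Q(f'(t))^{3/2}}
$$
are nonincreasing in $t$, and one of the following holds:
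\begin{itemize}
\item[(i)] $T^*=\infty$, and $f(t)\to\langle f_0\rangle$ exponentially in $C^k(\sph)$ for every $k$.
\item[(ii)] $T^*<\infty$, and $f(t)$ converges in $C^\infty(\sph)$ as $t\to T^*$ to a function $f^*$ with $\min a_\mu(f^*)=0$.
\end{itemize}
\end{thm}

Condition \eqref{cone} is that of Cameron \cite{Cam}. For $\mu=0$ one has $a\equiv1$, so (ii) is impossible and we recover his global existence theorem for smooth periodic data. The main result, proved in Section~\ref{S4}, places no restriction on the initial graph.

\begin{thm}\label{T2}
For every $f_0\in C^\infty(\sph)$ there is $\ve_0>0$ with the following property. If the parameters \eqref{par} satisfy $\ve\le\ve_0$, then $f_0$ satisfies the Rayleigh--Taylor condition, and \eqref{D1}--\eqref{D3} has a unique global smooth solution with $f(0)=f_0$. This solution satisfies the Rayleigh--Taylor condition for all time, and $f(t)\to\langle f_0\rangle$ exponentially in $C^k(\sph)$ for every $k$.
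\end{thm}

By \cite{CCFGL}, the restriction on $\ve$ cannot be dropped. The number $\ve_0$ is obtained by compactness and is not explicit. We do not decide whether alternative (ii) of Theorem~\ref{T1} actually occurs, and we make no claim about the circular cell or about positive surface tension.

\section{Proof of Theorem~\ref{T1}}\label{S3}

Throughout we write $M_k:=\|f^{(k)}\|_\infty$ and
$$
h:=x-s\,,\qquad D=D(x,s):=\frac{f(x)-f(s)}{h}\,.
$$
Derivatives of $D$ in $x$ are taken at fixed $s$. For $j\ge0$ they satisfy
\begin{equation}\label{Dj}
\partial_x^jD=\int_0^1r^jf^{(j+1)}(s+rh)\,\rd r\,,\qquad h\,\partial_x^{j+1}D=f^{(j+1)}(x)-(j+1)\partial_x^jD\,.
\end{equation}
In particular, $|\partial_x^jD|\le M_{j+1}/(j+1)$ and $|\partial_x^{j+1}D|\le2M_{j+1}/|h|$. The function
$$
X(x,s):=\log\frac{\sin\frac{z(x)-z(s)}2}{\sin\frac{x-s}2}=\log\Big(\cosh\frac{hD}2+i\cot\frac h2\,\sinh\frac{hD}2\Big)
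$$
is periodic in both variables, and it is a smooth function of $(h,D)$ for $|h|<2\pi$. With the periodic Hilbert transform $H_0$ we have
\begin{equation}\label{split}
\sC=-H_0-\sS\,,\qquad\sS\phi(x):=\frac1\pi\int_{|h|\le\pi}\phi(s)\,\partial_xX(x,s)\,\rd s\,.
\end{equation}

\subsection{The Rayleigh--Taylor Function}

Let $\mathcal K_M$ be the set of $f\in W^{2}_\infty(\sph)$ with $M_2\le M$, taken modulo constants. We give it the $C^1$-topology, in which it is compact. Set $c_\pm:=(1\mp A)/2$.

\begin{lem}\label{L1}
For $\mu\in\Sigma$ and $f\in\mathcal K_M$, problem \eqref{E2} has a unique solution $a_\mu(f)\in C^{1/2}(\sph)$, which is smooth if $f$ is. The map $(\mu,f)\mapsto a_\mu(f)$ is continuous from $\Sigma\times\mathcal K_M$ to $C^{1/2}(\sph)$, and
\begin{equation}\label{lip}
\|a_\mu(f)-a_{\tilde\mu}(\tilde f)\|_{C^{1/2}}\le C_M\big(\|f''-\tilde f''\|_\infty+|\mu-\tilde\mu|\big)\,.
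\end{equation}
\end{lem}

\begin{proof}
By \eqref{Dj}, $|\partial_xX|\le C_M$ and $|\partial_x^2X|\le C_M/|h|$. Hence $\sS$ is bounded from $L_\infty$ to $C^{3/4}$. The difference of two kernels obeys the same bounds with an additional factor $\|f''-\tilde f''\|_\infty$. Moreover,
$$
|\partial_x(X-\tilde X)|\le C_M\min\{1,\|f'-\tilde f'\|_\infty/|h|\}\,.
$$
By interpolation, $\sS\in\mathcal L(L_\infty,C^{1/2})$ depends continuously on $f\in\mathcal K_M$.

The range of $\sC$ consists of functions of mean zero, so \eqref{E2} is an equation for $a-1$ in the space $C_0^{1/2}$ of such functions. On this space, $\sT$ is a compact perturbation of $\cos\psi+\sin\psi\,H_0$, which has the inverse $\cos\psi-\sin\psi\,H_0$. Thus $\sT$ is Fredholm of index zero.

Let $\sT\phi=0$ with $\phi\in C_0^{1/2}$. The Cauchy integral \eqref{cauchy} of $\phi$ decays exponentially and has periodic primitives $q+i\tilde q_\pm$ in $\Om_\pm$. Here $q$ is a single layer potential and is continuous across $\Gamma$. Along $\Gamma$ we have $\sH\phi=2q'$ and $\sK\phi\pm\phi=2\tilde q_\pm'$, so that
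$$
\sT\phi=2\cos\psi\,(c_-\tilde q_+'-c_+\tilde q_-')-2\sin\psi\,q'\,.
$$
Green's formula gives
$$
0=\int_\sph q\,\sT\phi\,\rd x=2\cos\psi\,\Big(c_-\int_{\Om_+}|\nabla q|^2+c_+\int_{\Om_-}|\nabla q|^2\Big)\,.
$$
If $\cos\psi>0$, then $q$ is constant in one phase and hence on $\Gamma$. If $\cos\psi=0$, then $q'=0$ directly. In both cases $q$ is constant everywhere, and $\phi=0$.

Thus $\sT$ is invertible. Its inverse is continuous, and therefore bounded, on the compact set $\Sigma\times\mathcal K_M$. This yields the continuity of $a_\mu(f)$ and \eqref{lip}. Finally, $\sS$ is smoothing if $f$ is smooth.
\end{proof}

On $\partial\Sigma$ the solution can be written down. Let $u_\pm>0$ be the harmonic function in $\Om_\pm$ that vanishes on $\Gamma$ and for which $u_\pm\mp y$ is bounded. By Hopf's lemma,
$$
m_\pm:=|z'|\,|\nabla u_\pm|\big|_\Gamma>0\,.
$$

\begin{lem}\label{L2}
If $\mu\in\partial\Sigma$, then
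\begin{equation}\label{astar}
a_\mu(f)=c_+m_++c_-m_-\,,\qquad F(f,a_\mu(f))=c_-m_--c_+m_+-A\,.
\end{equation}
For every $M$ there is $\ve_M>0$ such that $a_\mu(f)>0$ whenever $f\in\mathcal K_M$ and $\ve(\mu)\le\ve_M$.
\end{lem}

\begin{proof}
The holomorphic functions $\Phi_\pm:=\pm(\partial_yu_\pm+i\partial_xu_\pm)$ tend to $1$ at infinity and satisfy $\Phi_\pm z'=m_\pm$ on $\Gamma$. Hence $G_\pm:=\pm ic_\pm\Phi_\pm+iA/2$ tends to $\pm i/2$ and has the jump \eqref{jump} with $a:=c_+m_++c_-m_-$. From \eqref{cauchy} we get $\langle a\rangle=1$ and $\sC a=(G_++G_-)z'$, that is,
$$
\sH a=-Af'\,,\qquad\sK a=c_+m_+-c_-m_-+A\,.
$$
Consequently,
$$
\sT a-\cos\psi-A\sin\psi\,f'=\ve(\mu)\Big(\frac{m_++m_-}2-1\Big)\,,
$$
and \eqref{astar} follows. The last claim is a consequence of Lemma~\ref{L1} and the compactness of $\mathcal K_M$.
\end{proof}

\subsection{Local Well-Posedness}

By \eqref{split},
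\begin{equation}\label{Fper}
F(f,a)(x)=\frac1\pi\int_{|h|\le\pi}a(s)\,\partial_x\vartheta\,\rd s\,,\qquad\vartheta(h,D):=\arctan\Big(\cot\frac h2\,\tanh\frac{hD}2\Big)\,.
\end{equation}
Note that derivatives in $x$ never fall on $a$, and that $\partial_D\vartheta\ge c>0$ for $|h|\le1$ and bounded $D$.

\begin{lem}\label{L3}
Let $f\in C^\infty(\sph)$, $0\le a\in L_\infty(\sph)$, and $k\ge2$. At a point $x$ where $\pm f^{(k)}(x)=M_k$,
$$
\pm\partial_x^kF(f,a)(x)\le C(1+M_k)\,.
$$
The constant depends only on $k$ and on bounds for $\|a\|_\infty$ and $M_2,\dots,M_{\max\{2,k-1\}}$. If $k\ge3$ and $a\ge a_0>0$, the right side may be replaced by $C-M_k$, with $C$ depending also on $a_0$.
\end{lem}

\begin{proof}
We treat the upper sign. Put $\Delta:=M_k-k\partial_x^{k-1}D\in[0,2M_k]$. Since $f^{(k+1)}(x)=0$, \eqref{Dj} gives
\begin{equation}\label{Delta}
\partial_x^kD=\Delta/h\,,\qquad\partial_x^{k+1}D=-(k+1)\Delta/h^2\,.
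\end{equation}
By the chain rule,
$$
\partial_x^{k+1}\vartheta=\partial_D\vartheta\,\partial_x^{k+1}D+B_1\,\partial_x^kD+B_2\,,
$$
where $|B_1|\le C$ and $B_2$ is a polynomial in $\partial_xD,\dots,\partial_x^{k-1}D$ with bounded coefficients. For $k=2$, $B_2$ is bounded. For $k\ge4$ it is at most linear in $\partial_x^{k-1}D$. For $k=3$ it is quadratic in $\partial_x^2D$, and $|\partial_x^2D|\le\min\{M_3,2M_2/|h|\}$. In every case $\int|B_2|\,\rd s\le C(1+M_k)$.

By \eqref{Delta}, the first two terms together are at most $-c\Delta/h^2+C\Delta$ for $|h|\le1$, and at most $CM_k$ for $|h|\ge1$. Therefore
$$
\partial_x^kF(f,a)(x)\le C(1+M_k)-c\,(\inf a)\int_{|h|\le1}\frac\Delta{h^2}\,\rd s\,.
$$
Since $\Delta\ge M_k-2kM_{k-1}/|h|$, the last integral is at least $(r^{-1}-1)M_k-kM_{k-1}r^{-2}$ for each $r\in(0,1)$. A small $r$ gives the second claim.
\end{proof}

We use repeatedly that the maximum over $x$ of a $C^1$-function is locally Lipschitz in $t$ and that, for almost every $t$, its derivative is the time derivative at a maximum point.

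\begin{prop}\label{P4}
Let $\mu\in\Sigma$ and $f_0\in C^\infty(\sph)$ with $a_\mu(f_0)>0$.
\begin{itemize}
\item[(i)] There is a unique maximal solution $f$ on $[0,T^*)$ with $f(0)=f_0$.
\item[(ii)] If $T^*<\infty$ and $M_2$ is bounded, then $f(t)$ converges in $C^\infty(\sph)$ as $t\to T^*$ to some $f^*$ with $\min a_\mu(f^*)=0$.
\item[(iii)] If $f$ and $\tilde f$ are solutions for $\mu$ and $\tilde\mu$ that start at $f_0$ and stay in $\mathcal K_M$ on $[0,T]$, then $\|f''-\tilde f''\|_\infty\le C(M,T,f_0)\,|\mu-\tilde\mu|$ on $[0,T]$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{Dj}, $|\partial_x^{k+1}D|\le C\|f\|_{C^{k+3/2}}|h|^{-1/2}$. Together with \eqref{lip} and \eqref{Fper}, this shows that $f\mapsto F(f,a_\mu(f))$ is locally Lipschitz from $C^{k+3/2}$ to $C^k$ for $k\ge1$. The heat semigroup maps $C^k$ to $C^{k+3/2}$ with norm $O(t^{-3/4})$. For $\nu\in(0,1)$, the semilinear problem
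$$
\partial_tf=F(f,a_\mu(f))+\nu f''\,,\qquad f(0)=f_0\,,
$$
therefore has a smooth local solution, which continues while its derivatives stay bounded.

The term $\nu f''$ has the favorable sign at the extrema of $f^{(k)}$. As long as $a\ge0$, Lemma~\ref{L3} thus bounds first $M_2$ and then all $M_k$ on a time interval independent of $\nu$. In particular $\|f'(t)-f_0'\|_\infty\le Ct$, so by Lemma~\ref{L1} the function $a$ stays positive on an interval independent of $\nu$. A subsequence converges as $\nu\to0$ to a solution.

Under the assumptions of (ii), Lemmas~\ref{L1} and~\ref{L3} bound all $M_k$, so the limit $f^*$ exists. If $a_\mu(f^*)$ were positive, the solution could be continued.

In (iii), both solutions are bounded in $C^4$ by Lemma~\ref{L3}. Let $\hat f:=f-\tilde f$ and $\hat D:=D-\tilde D$. Then
$$
\pi\,\partial_t\hat f''=\int a\,\partial_x^3(\vartheta-\tilde\vartheta)\,\rd s+\int(a-\tilde a)\,\partial_x^3\tilde\vartheta\,\rd s\,,
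$$
and
$$
\partial_x^3(\vartheta-\tilde\vartheta)=\partial_D\vartheta\,\partial_x^3\hat D+O\big(|\partial_x^2\hat D|+\|\hat f''\|_\infty\big)\,.
$$
At a maximum point of $|\hat f''|$ we apply \eqref{Delta} to $\hat f$ with $k=2$. Using $a\ge0$ and \eqref{lip}, we obtain
$$
\frac{\rd}{\rd t}\|\hat f''\|_\infty\le C\big(\|\hat f''\|_\infty+|\mu-\tilde\mu|\big)\,.
$$
This gives (iii). It also gives uniqueness, because $\langle f\rangle$ is conserved.
\end{proof}

\subsection{Maximum Principles}

We now unfold the period. Put
$$
\xi:=f'(x)\,,\qquad e:=\xi-D\,,\qquad J:=1+D^2\,,\qquad\Psi:=\partial_x\arctan D=\frac e{hJ}\,.
$$
The partial fraction expansion of the cotangent gives
\begin{equation}\label{Fline}
\partial_x^j\partial_tf(x)=\frac1\pi\lim_{n\to\infty}\int_{-2\pi n}^{2\pi n}a(s)\,\partial_x^j\Psi\,\rd s\,,\qquad j\ge0\,.
\end{equation}
From $\partial_xD=e/h$ and $\partial_xe=f''-e/h$ we compute, with $f''$ and $f'''$ evaluated at $x$,
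\begin{align}
\partial_x\Psi&=\frac{f''}{hJ}-\frac{2e(1+\xi D)}{h^2J^2}\,,\label{Psi1}\\
\partial_x^2\Psi&=\frac{f'''}{hJ}-\frac{3f''(J+2De)}{h^2J^2}+\frac{2e\big(3(1+\xi D)^2-e^2\big)}{h^3J^3}\,.\label{Psi2}
\end{align}
The quantity $f''/Q(f')^{3/2}$ is the curvature of the graph in a Lorentzian metric. The next lemma compares the graph with a hyperbola of constant curvature.

\begin{lem}\label{L5}
If $-1/\ell<f'<\ell$ and $|f''|\le KQ(f')^{3/2}$ on $\R$ with $K>0$, then
$$
2|e|\le K\,|h|\,Q(\xi)^{1/2}\,Q(D)\,.
$$
\end{lem}

\begin{proof}
Parametrize the interval from $x$ to $s$ by $r\in[0,r_1]$, where $\rd r=Q(f')^{1/2}|\rd x|$. Let $\chi(r)$ be the increment of $\frac12\log\frac{1/\ell+f'}{\ell-f'}$ from $x$. Then $\chi(0)=0$ and $|\rd\chi/\rd r|\le\kappa:=\frac12(\ell+1/\ell)K$. Hence both integrals
$$
I_\pm:=\int_0^{r_1}\exp(\pm\chi)\,\rd r
$$
lie between $(1-\exp(-\kappa r_1))/\kappa$ and $(\exp(\kappa r_1)-1)/\kappa$. The reciprocals of these two numbers differ by $\kappa$, so $|I_+-I_-|\le\kappa I_+I_-$. On the other hand,
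$$
I_+=\frac{|h|(1/\ell+D)(\ell-\xi)}{Q(\xi)^{1/2}}\,,\qquad I_-=\frac{|h|(\ell-D)(1/\ell+\xi)}{Q(\xi)^{1/2}}\,.
$$
Thus $I_+I_-=h^2Q(D)$ and $|I_+-I_-|=(\ell+1/\ell)|h||e|\,Q(\xi)^{-1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Existence and uniqueness are contained in Proposition~\ref{P4}. Assume \eqref{cone}, and let $S_+:=\max f'$ and $S_-:=-\min f'$. At a maximum point of $f'$ we have $f''=0$, $e\ge0$, and $1+\xi D\ge1-S_+S_-$. By periodicity, $D\le S_+/2$ for $|h|\ge4\pi$. Since $a\ge0$ and $\langle a\rangle=1$, \eqref{Fline} and \eqref{Psi1} give
$$
\frac{\rd S_\pm}{\rd t}\le-c\,\frac{1-S_+S_-}{(1+\max\{S_+,S_-\}^2)^2}\,S_\pm
$$
for the upper sign, as long as $S_+S_-<1$. The lower sign is treated in the same way. Hence \eqref{cone} persists, and $S_\pm$ decrease exponentially.

Next let $K(t)>0$ be the maximum of $|f''|/Q(f')^{3/2}$. Suppose that it is attained at a point $x$ with $f''(x)>0$; the other case is symmetric. At this point $f'''=\frac32(Q'/Q)(\xi)\,f''^2$. By \eqref{Fline}, the time derivative of $f''/Q(f')^{3/2}$ at $x$ is a positive multiple of $\int_\R a(s)\,\mathcal I\,\rd s$, where
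$$
\mathcal I:=\partial_x^2\Psi-\frac32\,\frac{Q'(\xi)}{Q(\xi)}\,f''\,\partial_x\Psi\,.
$$
The terms with denominator $hJ$ cancel. Since $Q(\xi)=1+(\ell-1/\ell)\xi-\xi^2$, one checks the identities
$$
(J+2De)\,Q(\xi)-e(1+\xi D)\,Q'(\xi)=(1+\xi^2)\,Q(D)\,,\qquad(1+\xi D)^2+e^2=(1+\xi^2)J\,.
$$
Together with \eqref{Psi1}, \eqref{Psi2}, and Lemma~\ref{L5}, they give
$$
\mathcal I\le\frac{3(1+\xi^2)}{h^2J^2}\Big(\frac{2|e|}{|h|}-K\,Q(\xi)^{1/2}Q(D)\Big)\le0\,.
$$
Thus $K$ is nonincreasing, and $M_2$ is bounded.

If $T^*<\infty$, Proposition~\ref{P4} gives (ii). If $T^*=\infty$, then $f'(t)\to0$ uniformly, so $a\to a_\mu(0)=1$ uniformly by Lemma~\ref{L1}. Hence $a$ has a positive lower bound, and Lemma~\ref{L3} bounds every $M_k$ on $[0,\infty)$. Interpolation with the exponential decay of $M_1$ gives (i).
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

The main step is to prove the theorem on the boundary of the parameter square.

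\begin{thm}\label{T3}
If $\mu\in\partial\Sigma$ and $f_0\in C^\infty(\sph)$, then $T^*=\infty$ and $\|f'(t)\|_\infty\to0$ as $t\to\infty$.
\end{thm}

\subsection{The Limiting Flow}

Let $\mu\in\partial\Sigma$. We add $At$ to $f$, which removes the constant in \eqref{astar}. We write $u$ for $u_\pm$ in $\Om_\pm$, and define $U$, $g$, $\theta$, and $\xi$ in $\Om_\pm$ by
$$
U:=\pm c_\pm u\,,\qquad g:=c_\pm|\nabla u|\,,\qquad\Phi_\pm=|\nabla u|\exp(-i\theta)\,,\qquad\xi:=\tan\theta\,.
$$
Thus $\xi$ is the slope of the level lines of $u$, it equals $f'$ on $\Gamma$, and $\partial_yU=g\cos\theta\ge0$. Since $\re\Phi_\pm>0$ by the maximum principle, $\log|\nabla u|-i\theta$ is bounded and holomorphic in each phase. The functions $|\nabla u|^{\pm1}\cos\theta$ and $|\nabla u|^{\pm1}\sin\theta$ are harmonic.

By \eqref{astar}, the upward normal velocity of $\Gamma$ is $V=g_--g_+$, where $g_\pm$ are the traces of $g$ from $\Om_\pm$. Equivalently,
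\begin{equation}\label{stefan}
\Delta U=-\partial_t\mathbf 1_{\Om_-}
\end{equation}
in the sense of distributions. Let $D_t$ be the time derivative along normal trajectories, and let $n$ be the unit normal pointing into the phase under consideration. As $D_t\theta$ is the arclength derivative of $V$, the Cauchy--Riemann equations give
\begin{equation}\label{theta}
D_t\theta=g_+\partial_n\theta_++g_-\partial_n\theta_-\quad\text{on }\Gamma\,.
\end{equation}
It follows that $\max f'$ and $-\min f'$ are nonincreasing. In particular, $|\xi|\le L:=1+\|f_0'\|_\infty$ everywhere.

We need some standard facts about Lipschitz domains, with constants depending only on $L$. We now regard $\Om_\pm$ as subsets of the plane. For $x\in\R$ and $r>0$ let
$$
\mathcal D_r(x):=\{(s,y)\,;\,|s-x|<2r\,,\ 0<\pm(y-f(s))<2r\}\,,\qquad z_r:=z(x)\pm ir\,,
$$
and let $B_r$ be the disc of radius $r/(4+4L)$ about $z_r$. Since $u$ is the imaginary part of a conformal map onto a half plane, Koebe's theorem gives
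\begin{equation}\label{koebe}
u\asymp|y-f(x)|\,|\nabla u|\,.
\end{equation}
By the boundary Harnack principle \cite{JK}, Green's function of $\mathcal D_r(x)$ with pole $z_r$ is comparable to $u/u(z_r)$ near the arc of $\Gamma$ over $[x-r,x+r]$. It is comparable to $1$ on $\partial B_r$, and the harmonic measure of this arc is comparable to $1$.

\begin{lem}\label{L6}
In either phase the following hold.
\begin{itemize}
\item[(i)] $\int_{x-r}^{x+r}m_\pm\,\rd s\asymp u(z_r)$.
\item[(ii)] If $W\ge0$ is superharmonic in $\mathcal D_r(x)$, of class $C^1$ up to $\Gamma$, and $W(z(x))=0$, then
$$
\min_{B_r}W\le C\,u(z_r)\,\frac{\partial_nW}{|\nabla u|}(z(x))\,.
$$
\item[(iii)] If $\xi\le\sigma$ in $\mathcal D_r(x)$ for a constant $\sigma$, then
$$
\int_{x-r}^{x+r}(\sigma-f')\,\rd s\le Cr\,\min_{B_r}(\sigma-\xi)\,.
$$
\end{itemize}
\end{lem}

\begin{proof}
On the arc, the Poisson kernel is comparable to $|\nabla u|/u(z_r)$. This gives (i). For (ii), compare $W$ with a multiple of Green's function outside $B_r$. For (iii), apply the Poisson formula to the nonnegative harmonic function $(\sigma-\xi)\cos\theta/|\nabla u|$, and use \eqref{koebe} and Harnack's inequality.
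\end{proof}

\subsection{Decay of the Oscillation of the Slope}

No lower bound for $g$ is available, so we measure time by the flow itself. Given $x_0,y_0\in\R$ and $R,H>0$, put $z^\pm:=x_0+i(y_0\pm HR)$ and
$$
\mathcal T(t_0,t_1):=\frac1R\int_{t_0}^{t_1}\big(\partial_yU(t,z^+)+\partial_yU(t,z^-)\big)\,\rd t\,.
$$
The next proposition says that the oscillation of the slope decreases as soon as the interface has moved far enough, or $\mathcal T$ has become large enough.

\begin{prop}\label{P7}
There are $N$, $N'$, and $H:=N+8L+4$, depending only on $L$, and for each $\delta_0>0$ there is $\eta\in(0,1)$, depending only on $L$ and $\delta_0$, with the following property. Let $[t_0,t_1]\subset[0,T^*)$ and $\mathcal R:=\{|x-x_0|<8R\,,\ |y-y_0|<2HR\}$. Suppose that
\begin{itemize}
\item[(a)] $|f(t,x_0)-y_0|\le NR$ on $[t_0,t_1]$, and $\mathcal T(t_0,t_1)\le N'$;
\item[(b)] $|f(t_1,x_0)-f(t_0,x_0)|\ge NR/2$ or $\mathcal T(t_0,t_1)\ge N'/2$;
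\item[(c)] $\sigma_-\le\xi\le\sigma_+$ in $[t_0,t_1]\times\mathcal R$, where $\sigma_\pm\in[-L,L]$ and $\sigma_+-\sigma_-\ge\delta_0$.
\end{itemize}
Then on $|x-x_0|\le R/2$ either $f'(t_1)\le\sigma_+-\eta$ throughout, or $f'(t_1)\ge\sigma_-+\eta$ throughout. Which alternative we obtain does not depend on $t_1$.
\end{prop}

\begin{proof}
The argument does not use periodicity. After translating and rescaling $z$, $t$, and $u$ by $R$, we may assume $R=1$ and $x_0=y_0=0$. Put
$$
E_0:=1+\cosh L\,,\qquad K_0:=2E_0\sqrt{1+L^2}\,,
$$
and fix $N\ge L$ with $\cosh((N-L)/2)\ge K_0+1$. The number $N'$ is fixed in Step~2. Constants may depend on $L$ and $\delta_0$, but not on $\eta$.

Let $\mathcal R':=\{|x|<4,\ |y|<H\}$. Let $\zeta=\zeta(x)$ be a smooth cutoff supported in $(-1,1)$, with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$. Let $\mathfrak m$ be the probability measure proportional to $\zeta^2\rd x$. After a reflection in $x$ if necessary, the set where $f'(t_0)\le(\sigma_++\sigma_-)/2$ has $\mathfrak m$-measure at least $1/2$. We write $\sigma:=\sigma_+$ and prove the first alternative.

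\smallskip
\emph{Step 1: the slope stays below $\sigma$ away from the interface.} We claim that there is $c_1>0$ such that, for all $t\in[t_0,t_1]$,
\begin{equation}\label{source}
\sigma-\xi\ge c_1\quad\text{in }\overline{\mathcal R'}\cap\{|y-f(t,x)|\ge1/2\}\,.
\end{equation}
For $\delta\in(0,1)$ let $b(\xi):=-\log(\sigma-\xi+\delta)$, and denote its derivatives by $\dot b$ and $\ddot b=\dot b^2$. Let $\tilde\zeta(x,y)$ be $\zeta(x)$ times a cutoff in $y$ that equals $1$ for $|y|\le H-1$ and $0$ for $|y|\ge H$. Since $\partial_tf=(g_--g_+)/\cos\theta$, Stokes' theorem gives
$$
\frac{\rd}{\rd t}\int b(f')\zeta^2\,\rd x=-\iint_{\Om_+\cup\Om_-}\rd\big(\tilde\zeta^2\dot b(\xi)\big)\wedge\rd\Big(\frac g{\cos\theta}\Big)\,.
$$
The Cauchy--Riemann equations give $\rd\theta\wedge\rd g=g|\nabla\theta|^2\,\rd x\wedge\rd y$ and $|\nabla g|=g|\nabla\theta|$. So the right side is at most
$$
\iint g\Big(-\tilde\zeta^2\dot b^2|\nabla\theta|^2+C\tilde\zeta|\nabla\tilde\zeta|\,\dot b\,|\nabla\theta|\Big)\le C\int_{-1}^1\int_{-H}^H\partial_yU\,\rd y\,\rd x\,.
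$$
By Harnack's inequality and \eqref{koebe}, the last expression is at most $C(\partial_yU(z^+)+\partial_yU(z^-))$. Integrating in time and using (a), we find
$$
\int b(f'(t))\,\rd\mathfrak m\le\tfrac12\log(1/\delta)+C\,,
$$
with $C$ independent of $\delta$. Moreover, $b\ge-\log(2L+1)$. For a fixed small $\delta$, the set where $\sigma-f'(t)+\delta\le\delta^{3/4}$ therefore has $\mathfrak m$-measure at most $3/4$. Hence $\int_{-1}^1(\sigma-f'(t))\,\rd x\ge c>0$. Now \eqref{source} follows from Lemma~\ref{L6}(iii) in each phase, and from Harnack's inequality for $(\sigma-\xi)|\partial_yu|$ and $|\partial_yu|$.

\smallskip
\emph{Step 2: a barrier that grows at the local speed.} Define
$$
\mathcal P(t,z):=\frac1{2\pi}\int_{-4H}^{4H}\log|z-z(t,s)|\,\rd s\,,\qquad Y(t,z):=\mathcal P(t_0,z)+\int_{t_0}^t\partial_yU(\tau,z)\,\rd\tau\,.
$$
On the disc $|z|<4H$ we have $\|\mathcal P(t)\|_{C^{1/2}}\le C_0=C_0(L)$, and $\Delta\mathcal P(t)=-\partial_y\mathbf 1_{\Om_-(t)}$. By \eqref{stefan}, $Y(t)-\mathcal P(t)$ is harmonic in this disc. It is bounded below by $-2C_0$, and the sum of its values at $z^\pm$ differs from $\mathcal T(t_0,t)$ by at most $4C_0$. Harnack's inequality yields, for $|z|\le2H$,
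\begin{equation}\label{Y}
Y\ge c\,\mathcal T(t_0,t)-C\,,\qquad|Y|+|\nabla(Y-\mathcal P)|\le C\big(1+\mathcal T(t_0,t)\big)\,,
\end{equation}
with constants depending only on $L$. We fix $N'$ so large that $\exp(cN'/2-C-C_0)\ge K_0+1$. Observe that $Y$ is continuous, harmonic in each phase, and $C^1$ in $(t,z)$ up to $\Gamma$ from either side, with $\partial_tY=\partial_yU\le g$.

Now set
$$
E:=\zeta(x)^2\Big(\cosh\big(y-f(t_0,0)\big)+\exp(Y-C_0)\Big)\,,\qquad\varphi:=(\sigma+\eta K_0-\xi)\cos\theta\,.
$$
By (a) and \eqref{Y}, $E(t)$ is bounded in $C^{1/2}(\mathcal R')$. By (c), $\varphi\ge2\eta E_0$ in $\mathcal R$, whereas $E\le E_0$ on $\Gamma(t_0)$. By (b) and the choice of $N$ and $N'$, we have $E\ge K_0+1$ on $\Gamma(t_1)\cap\{|x|\le1/2\}$. It therefore suffices to prove that, for small $\eta$,
\begin{equation}\label{goal}
\varphi>\eta E\quad\text{on }\Gamma(t)\cap\mathcal R\,,\qquad t\in[t_0,t_1]\,.
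\end{equation}
Indeed, at time $t_1$ this gives $\sigma+\eta K_0-f'>\eta(K_0+1)$ for $|x|\le1/2$.

Suppose that \eqref{goal} fails for the first time at $t>t_0$, at the point $\hat z=z(t,\hat x)$. Then $|\hat x|<1$, and
\begin{equation}\label{touch}
\varphi(\hat z)=\eta E(\hat z)\,,\qquad D_t(\varphi-\eta E)(\hat z)\le0\,.
\end{equation}
From now on the time is frozen at $t$.

\smallskip
\emph{Step 3: the gain from the bulk.} In $\Om_\pm\cap\mathcal R'$ consider
$$
W:=(\varphi-\eta E)|\nabla u|+\eta K_1\,u\,(H\mp y)\,.
$$
The function $\varphi|\nabla u|$ is harmonic. The function $E|\nabla u|$ is a sum of three terms $\zeta^2\exp(j)$, where $j$ is harmonic and $\exp(j)\le C|\nabla u|$. For each of them,
$$
\Delta\big(\zeta^2\exp(j)\big)\ge\big(\Delta\zeta^2-4|\nabla\zeta|^2\big)\exp(j)\ge-C|\nabla u|\,.
$$
Also, $\Delta(u(H\mp y))=-2|\nabla u|\cos\theta$. So $W$ is superharmonic for a suitable constant $K_1$.

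We have $W\ge0$ on $\Gamma$, and on $|x|=4$, where $E=0$. For small $\eta$, \eqref{source} gives $W\ge c|\nabla u|$ wherever $|y-f(x)|\ge1/2$, in particular on $|y|=H$. Hence $W\ge0$ in $\Om_\pm\cap\mathcal R'$, and $W(\hat z)=0$. Define
\begin{equation}\label{Lam}
\Lambda_\pm:=\frac{\partial_nW}{|\nabla u|}(\hat z)=\partial_n(\varphi-\eta E)(\hat z)+O(\eta)\,,\qquad\Lambda:=\min\{\Lambda_+,\Lambda_-\}\,,
\end{equation}
where $\Lambda_\pm$ is computed in $\Om_\pm$. Lemma~\ref{L6}(ii) with $r=1$ and \eqref{koebe} show that $\Lambda\ge c_2>0$.

\smallskip
\emph{Step 4: the gain controls the gradient of the barrier.} The gradient of $\mathcal P$ is a singular integral and is not bounded in terms of $L$ alone. We show, however, that its one-sided limits at $\hat z$ satisfy
\begin{equation}\label{gradP}
|\nabla\mathcal P(\hat z)|\le C(1+\Lambda)\,.
\end{equation}
We work in the phase in which $\Lambda_\pm=\Lambda$. Let $0<r\le1$. From $W\ge0$, \eqref{koebe}, and the H\"older bound for $E$ we obtain
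$$
\varphi\ge\varphi(\hat z)-Cr^{1/2}\quad\text{in }\mathcal D_r(\hat x)\,.
$$
By Lemma~\ref{L6}(ii) and \eqref{koebe}, there is a point of $B_r$ at which
$$
\varphi\le\varphi(\hat z)+C(r^{1/2}+\Lambda r)\,.
$$
Let $\hat\xi:=f'(\hat x)$. By \eqref{touch}, $\sigma+\eta K_0-\hat\xi=O(\eta)$. Therefore
$$
\varphi-\varphi(\hat z)=\big(\cos\theta+O(\eta)\big)(\hat\xi-\xi)\,.
$$
For small $\eta$ it follows that $\xi\le\hat\xi+Cr^{1/2}$ in $\mathcal D_r(\hat x)$, and that $\xi\ge\hat\xi-C(r^{1/2}+\Lambda r)$ at a point of $B_r$. Lemma~\ref{L6}(iii) now gives
$$
\frac1r\int_{\hat x-r}^{\hat x+r}|f'-\hat\xi|\,\rd s\le C(r^{1/2}+\Lambda r)\,.
$$
Thus $|D(\hat x,s)-\hat\xi|\le C(|h|^{1/2}+\Lambda|h|)$ for $|h|=|\hat x-s|\le1$. By Plemelj's formula,
$$
|\nabla\mathcal P(\hat z)|\le C+C\,\Big|\mathrm{p.v.}\!\int_{|h|\le1}\frac{\rd s}{h(1+iD)}\Big|\le C+C\int_{|h|\le1}\frac{|D-\hat\xi|}{|h|}\,\rd s\,,
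$$
and \eqref{gradP} follows.

\smallskip
\emph{Step 5: contradiction.} Let $\rho:=(g_++g_-)(\hat z)>0$. By \eqref{Y} and \eqref{gradP}, we have $|\nabla E(\hat z)|\le C(1+\Lambda)$ from either side. Since $\partial_tE(\hat z)\le C\rho$ and $|V(\hat z)|\le\rho$, we get $D_tE(\hat z)\le C\rho(1+\Lambda)$. As $\varphi$ is a function of $\theta$, it also satisfies \eqref{theta}. With \eqref{Lam} we conclude that
$$
D_t(\varphi-\eta E)(\hat z)\ge\rho\,\big(\Lambda-C\eta(1+\Lambda)\big)\,.
$$
Because $\Lambda\ge c_2$, the right side is positive for small $\eta$. This contradicts \eqref{touch} and proves \eqref{goal}.
\end{proof}

\subsection{Global Existence for the Limiting Flow}

\begin{lem}\label{L8}
If $T^*<\infty$, then $f'$ extends continuously to $[0,T^*]\times\sph$.
\end{lem}

\begin{proof}
Since $\|\partial_tf\|_{L_1}\le\int_\sph a\,\rd x=2\pi$ and $|f'|\le L$, the function $f(t)$ converges uniformly as $t\to T^*$. Fix $x_0$ and let $y_0:=f(T^*,x_0)$. Let $\bar\sigma_+$ and $\bar\sigma_-$ be the upper and lower limits of $f'$ at $(T^*,x_0)$. Suppose that $\delta_0:=\bar\sigma_+-\bar\sigma_->0$. Take $\eta$ from Proposition~\ref{P7} and put $\sigma_\pm:=\bar\sigma_\pm\pm\eta/2$.

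The function $\theta$ is bounded and harmonic in uniformly Lipschitz domains. Hence there are $t_*<T^*$ and a neighborhood of $x_0+iy_0$ in which $\sigma_-\le\xi\le\sigma_+$ for all $t\in[t_*,T^*)$. Thus (c) holds on this time interval for all small $R$.

Let $[t_0,T^*)$ be the largest interval in $[t_*,T^*)$ on which
\begin{equation}\label{window}
|f(t,x_0)-y_0|\le NR\quad\text{and}\quad\mathcal T(t,T^*)\le N'\,.
\end{equation}
This interval is not empty, because for fixed $R$ the quantities $\partial_yU(t,z^\pm)$ are bounded near $T^*$ by \eqref{koebe}. We claim that $t_0>t_*$ if $R$ is small. Indeed, the solution is smooth on $[t_*,(t_*+T^*)/2]$, so $|\nabla u|$ has a positive lower bound there. If $t_0=t_*$, this gives $\mathcal T(t_*,T^*)\ge c/R$ with $c$ independent of $R$, which contradicts \eqref{window} for small $R$.

Consequently, one of the inequalities \eqref{window} is an equality at $t=t_0$. Then (a) and (b) hold for all $t_1$ close to $T^*$. Proposition~\ref{P7} yields $\bar\sigma_+\le\bar\sigma_+-\eta/2$ or $\bar\sigma_-\ge\bar\sigma_-+\eta/2$, which is absurd. So $f'$ has a limit at every point $(T^*,x_0)$.
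\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{L2}, $a_\mu(f)$ is positive for every smooth $f$. In view of Proposition~\ref{P4}, global existence follows if $M_2$ is bounded whenever $T^*<\infty$.

So let $T^*<\infty$. Consider a point $x$ with $f''(x)=M_2$; the case $f''(x)=-M_2$ is symmetric. With $\Delta:=M_2-2e/h\ge0$, formula \eqref{Psi2} becomes
$$
\partial_x^2\Psi=-\frac{3\Delta\,(J+2De)}{h^2J^2}+\frac{(6D^2-2)\,e^3}{h^3J^3}\,.
$$
Let $0<\delta\le1/(4L)$. By Lemma~\ref{L8} there is $r_0>0$, independent of $t$, such that $|e|\le\delta$ for $|h|\le r_0$. For such $h$ we have
$$
\partial_x^2\Psi\le-c\,\frac\Delta{h^2}+C\min\Big\{M_2,\frac\delta{|h|}\Big\}^3,
$$
with $c$ and $C$ depending only on $L$. Put $r:=4\delta/M_2$, and assume that $M_2$ is so large that $2r\le r_0$. For $r\le|h|\le r_0$ we have $\Delta\ge M_2/2$, and hence $\partial_x^2\Psi\le-cM_2/(4h^2)$ if $\delta$ is small. Therefore
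$$
\int_{|h|\le r_0}a\,\partial_x^2\Psi\,\rd s\le M_2^3\Big(C\int_{|h|\le r}a\,\rd s-\frac{c'}{\delta^2}\int_{r\le|h|\le2r}a\,\rd s\Big)\,.
$$
By \eqref{astar}, Lemma~\ref{L6}(i), and Harnack's inequality, the two integrals on the right are comparable, with constants depending only on $L$. So the right side is negative for a fixed small $\delta$. Since $\langle a\rangle=1$, the range $|h|\ge r_0$ contributes at most $C(r_0)(1+M_2)$ to \eqref{Fline}. Thus $\rd M_2/\rd t\le C(1+M_2)$ whenever $M_2$ is large, and $M_2$ is bounded. This proves $T^*=\infty$.

It remains to show that the slope tends to zero. Let $\bar\sigma_+$ and $\bar\sigma_-$ be the monotone limits of $\max f'$ and $\min f'$, and suppose that $\delta_0:=\bar\sigma_+-\bar\sigma_->0$. Take $\eta$ from Proposition~\ref{P7}. Choose $t_0$ so large that $\sigma_+:=\max f'(t_0)$ and $\sigma_-:=\min f'(t_0)$ are within $\eta/2$ of their limits. Put $R:=2\pi$, $x_0:=0$, and $y_0:=f(t_0,0)$.

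Let $t_1$ be the first time at which $|f(t,0)-y_0|=NR$ or $\mathcal T(t_0,t)=N'$. This time is finite. Indeed, until then the maximum principle gives $u(z^\pm)\ge4R$, so the integrand of $\mathcal T$ is bounded below by \eqref{koebe}. Proposition~\ref{P7} now applies on a whole period. It gives $\max f'(t_1)<\bar\sigma_+$ or $\min f'(t_1)>\bar\sigma_-$, a contradiction. Hence $\bar\sigma_+=\bar\sigma_-$, and this common value is zero because $\langle f'\rangle=0$.
\end{proof}

\subsection{Passage to the Physical Parameters}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\tilde\mu\in\partial\Sigma$, and let $\tilde f$ be the solution of \eqref{E1}--\eqref{E2} with this parameter and initial value $f_0$. By Theorem~\ref{T3} it is global, and there is $T$ with $\|\tilde f'(T)\|_\infty\le1/4$. Put
$$
M:=1+\max_{0\le t\le T}\|\tilde f''(t)\|_\infty\,.
$$
Let $\mu\in\Sigma$ be close to $\tilde\mu$; in particular, let $\ve(\mu)\le\ve_{2M}$. By Lemma~\ref{L2}, $a_\mu$ is positive on $\mathcal K_{2M}$. So the solution $f$ with parameter $\mu$ and initial value $f_0$ exists, and by Proposition~\ref{P4}(ii) it continues as long as it stays in $\mathcal K_{2M}$.

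While $t\le T$ and $f$ stays in $\mathcal K_M$, Proposition~\ref{P4}(iii) gives $\|f''-\tilde f''\|_\infty\le C|\mu-\tilde\mu|$. If $|\mu-\tilde\mu|$ is small, $f$ therefore exists beyond $T$, with $f(T)\in\mathcal K_M$ and $\|f'(T)\|_\infty\le1/2$.

From time $T$ on we apply Theorem~\ref{T1} with $\ell=1$. Since $3/4\le Q(f')\le1$, it gives
$$
\|f''(t)\|_\infty\le(4/3)^{3/2}M\le2M\,,\qquad T\le t<T^*\,.
$$
This excludes alternative (ii), so $f$ is global and converges exponentially.

The conclusion of Theorem~\ref{T2} thus holds for all $\mu$ in a relatively open subset of $\Sigma$ that contains $\partial\Sigma$. As $\Sigma$ is compact and $\ve$ vanishes only on $\partial\Sigma$, this subset contains $\{\ve(\mu)\le\ve_0\}$ for some $\ve_0>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} F.~Abedin and R.~W.~Schwab, \emph{Regularity for a special case of two-phase Hele-Shaw flow via parabolic integro-differential equations}, J. Funct. Anal. 285 (2023).

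\bibitem{AGM} E.~Alvarez-Lacalle, H.~Gad\^elha, and J.~A.~Miranda, \emph{Coriolis effects on fingering patterns under rotation}, Phys. Rev. E 78 (2008).

\bibitem{ACS} I.~Athanasopoulos, L.~Caffarelli, and S.~Salsa, \emph{Regularity of the free boundary in parabolic phase-transition problems}, Acta Math. 176 (1996).

\bibitem{BMN} A.~Babin, A.~Mahalov, and B.~Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. 48 (1999).

\bibitem{Caf} L.~Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987).

\bibitem{Cam} S.~Cameron, \emph{Global well-posedness for the two-dimensional Muskat problem with slope less than 1}, Anal. PDE 12 (2019).

\bibitem{CCFG} A.~Castro, D.~C\'ordoba, C.~Fefferman, and F.~Gancedo, \emph{Breakdown of smoothness for the Muskat problem}, Arch. Ration. Mech. Anal. 208 (2013).

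\bibitem{CCFGL} A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, and M.~L\'opez-Fern\'andez, \emph{Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves}, Ann. of Math. 175 (2012).

\bibitem{CGS} H.~Chang-Lara, N.~Guillen, and R.~W.~Schwab, \emph{Some free boundary problems recast as nonlocal parabolic equations}, Nonlinear Anal. 189 (2019).

\bibitem{CJK} S.~Choi, D.~Jerison, and I.~Kim, \emph{Regularity for the one-phase Hele-Shaw problem from a Lipschitz initial surface}, Amer. J. Math. 129 (2007).

\bibitem{CCGS} P.~Constantin, D.~C\'ordoba, F.~Gancedo, and R.~M.~Strain, \emph{On the global existence for the Muskat problem}, J. Eur. Math. Soc. 15 (2013).

\bibitem{CGSV} P.~Constantin, F.~Gancedo, R.~Shvydkoy, and V.~Vicol, \emph{Global regularity for 2D Muskat equations with finite slope}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

\bibitem{CG} D.~C\'ordoba and F.~Gancedo, \emph{A maximum principle for the Muskat problem for fluids with different densities}, Comm. Math. Phys. 286 (2009).

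\bibitem{CL} D.~C\'ordoba and O.~Lazar, \emph{Global well-posedness for the 2D stable Muskat problem in $H^{3/2}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{DGN} H.~Dong, F.~Gancedo, and H.~Q.~Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{EH} K.~Ecker and G.~Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989).

\bibitem{EJ} C.~M.~Elliott and V.~Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).

\bibitem{EGW} J.~Escher, P.~Guidotti, and Ch.~Walker, \emph{Two-phase flow in rotating Hele-Shaw cells with Coriolis effects}, arXiv:1110.3188.

\bibitem{EMW} J.~Escher, B.-V.~Matioc, and Ch.~Walker, \emph{The domain of parabolicity for the Muskat problem}, Indiana Univ. Math. J. 67 (2018).

\bibitem{GGPS} F.~Gancedo, E.~Garc\'ia-Ju\'arez, N.~Patel, and R.~M.~Strain, \emph{On the Muskat problem with viscosity jump: global in time results}, Adv. Math. 345 (2019).

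\bibitem{JK} D.~Jerison and C.~Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982).

\bibitem{Mat} B.-V.~Matioc, \emph{Well-posedness and stability results for some periodic Muskat problems}, arXiv:1804.10403.

\bibitem{Mil} G.~W.~Milton, \emph{Classical Hall effect in two-dimensional composites: a characterization of the set of realizable effective conductivity tensors}, Phys. Rev. B 38 (1988).

\bibitem{Mos} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964).

\bibitem{Ng} H.~Q.~Nguyen, \emph{Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$}, Adv. Math. 394 (2022).

\bibitem{ST} P.~G.~Saffman and G.~I.~Taylor, \emph{The penetration of a fluid into a porous medium or Hele-Shaw cell containing a more viscous liquid}, Proc. Roy. Soc. London Ser. A 245 (1958).

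\bibitem{Sch} L.~W.~Schwartz, \emph{Instability and fingering in a rotating Hele-Shaw cell or porous medium}, Phys. Fluids A 1 (1989).

\bibitem{SCH} M.~Siegel, R.~Caflisch, and S.~Howison, \emph{Global existence, singular solutions, and ill-posedness for the Muskat problem}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{WC} S.~L.~Waters and L.~J.~Cummings, \emph{Coriolis effects in a rotating Hele-Shaw cell}, Phys. Fluids 17 (2005).

\end{thebibliography}

\end{document}
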